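\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem-nonum}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title{Counting projections of rational scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
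For every smooth rational normal scroll of dimension $r$, we compute the number of linear projections to $\p^r$ with a given general ramification divisor. For the general scroll of degree $d>r$, this number is positive exactly when $(d-1)/(d-r)$ is smaller than the square of the golden ratio or is a quotient $F_{2i+2}/F_{2i}$ of Fibonacci numbers. We also classify the scrolls for which the number is zero, completely in dimension four and up to finitely many cases in each even dimension. Finally, we show that a general projection of any smooth threefold is determined up to finitely many choices by its ramification divisor. These problems were posed by Deopurkar, Duryev and Patel.
\end{abstract}

\maketitle

\section*{Introduction}

Gallet and Schicho~\cite{GS} count the common lifts of two rational curves by passing from projections to spaces of binary forms. One of their tools is the Wronski map, which sends a linear system on~$\p^1$ to its ramification scheme. For pencils, a general fiber of this map consists of the projections of a rational normal curve to a line with prescribed ramification, and its cardinality is a Catalan number~\cite{Goldberg}. We study this counting problem in arbitrary dimension, over the complex numbers:
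\begin{itemize}
\item[\textbf{given}] a sequence $\ba=(a_1\le\dots\le a_r)$ of positive integers with sum $d\ge2$, the rational normal scroll $S\subseteq\p^{d+r-1}$ of type~$\ba$, and a general divisor in $|K_S+(r+1)H|$, where $H$ is the hyperplane class,
\item[\textbf{find}] the linear projections $S\longrightarrow\p^r$ having this ramification divisor.
\end{itemize}
Projections with the same center are identified. Both the Grassmannian of centers and the linear system have dimension $(r+1)(d-1)$. The number $N(\ba)$ of solutions is therefore the degree of the \emph{projection-ramification map}~$\rho$ between them, taken to be zero if $\rho$ is not dominant.

The map $\rho$ is defined for every smooth non-degenerate projective variety, and the variety has \emph{maximal variation} if $\rho$ is generically finite onto its image. This property was first studied by Flenner and Manaresi~\cite{FM}. Deopurkar, Duryev and Patel~\cite{DDP} proved it when the dual variety is a hypersurface, for rational normal scrolls of dimension at most three, and for the general scroll when $d-1$ is a non-negative integer combination of $r-1$ and $2r-1$. They also found scrolls with $N(\ba)=0$ in every dimension $r\ge4$, and they determined $N$ for the types $(1,\dots,1)$, $(1,a)$, $(1,1,a)$ and $(2,2)$. In \cite[Section~1.4]{DDP} they ask for the function~$N$, for a classification of the scrolls on which it vanishes, and whether all threefolds have maximal variation.

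Recall that the general scroll is the \emph{balanced} one, with $a_r\le a_1+1$. Write $\varphi=(1+\sqrt5)/2$, let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers, and put
\[
\Phi\,=\,[1,\varphi^2)\,\cup\,\Bigl\{\frac{F_{2i+2}}{F_{2i}}:i\ge1\Bigr\}
\,=\,[1,\varphi^2)\,\cup\,\Bigl\{3,\frac83,\frac{21}8,\dots\Bigr\}.
\]
Our results are the following (see Theorems~\ref{thm:formula}, \ref{thm:general}, \ref{thm:special} and~\ref{thm:threefolds}).

\begin{theorem-nonum}\leavevmode
\begin{itemize}
\item[(1)] For every type $\ba$, the number $N(\ba)$ is given by the finite sum~\eqref{eq:formula}.
\item[(2)] If $\ba$ is balanced and $d>r$, then $N(\ba)>0$ if and only if
\begin{equation}\label{eq:golden}\tag{$\ast$}
\frac{d-1}{d-r}\in\Phi .
\end{equation}
\item[(3)] For every type, $N(\ba)>0$ implies
\begin{equation}\label{eq:slope}\tag{$\ast\ast$}
(r-1)(a_r+1)\le 2d-2 .
\end{equation}
The converse holds if $r\le4$ or $a_{\lfloor r/2\rfloor+1}\ge21r^2$. In each even dimension it holds for all but finitely many types.
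\item[(4)] Every smooth non-degenerate projective threefold has maximal variation.
\end{itemize}
\end{theorem-nonum}

By~(2), the general scroll has maximal variation as soon as $d>\varphi r-\varphi^{-1}$, whereas the bound in~\cite{DDP} is quadratic in~$r$. Below this threshold the answer is not monotone: in dimension~$13$ there are solutions in degrees $19$ and~$21$, and none in degree~$20$. Condition~\eqref{eq:slope} is not always sufficient, since $(1,1,1,1,2,2,2,2)$ satisfies it and violates~\eqref{eq:golden}. For the unbalanced types left out by~(3), the vanishing of $N$ is decided by~(1), but we do not have a closed numerical criterion.

Section~\ref{sec:translation} identifies $\rho$ with the polar map of a determinant and describes its Hessian by a triple of matrices. Sections~\ref{sec:general} and~\ref{sec:special} use this triple to decide when solutions exist. Section~\ref{sec:formula} counts them by applying the Bott residue formula to varieties of nested homogeneous ideals.

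\section{From scrolls to block Hankel determinants}\label{sec:translation}

Let $R_j$ be the space of polynomials in~$t$ of degree at most~$j$, and set
\[
\EE=\bigoplus_i\OO_{\p^1}(a_i),\qquad E_j=H^0(\EE(j))=\bigoplus_iR_{a_i+j},\qquad V=E_0,\qquad U=E_{d-2}.
\]
A projection is a subspace $W=\langle w_0,\dots,w_r\rangle\subseteq V$ of dimension $r+1$. A general $W$ generates~$\EE$, and then there is an exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow\OO(-d)\longrightarrow W\otimes\OO\longrightarrow\EE\longrightarrow0 ,
\end{equation}
whose first map is given by the signed maximal minors $g_0,\dots,g_r\in R_d$ of the matrix $(w_0\ \cdots\ w_r)$. On the cone over~$S$, the projection sends $(t,x)\in\C\times\C^r$ to $(x\cdot w_j(t))_j$. Its Jacobian determinant is $\pm x\cdot p_W(t)$, where
\[
p_W=\sum_j g_j'w_j=-\sum_jg_jw_j' .
\]
The members of $|K_S+(r+1)H|$ are the divisors $\{x\cdot p(t)=0\}$ with $0\neq p\in U$. Thus $\rho\colon\Gr(r+1,V)\dashrightarrow\p(U)$ is the map $W\mapsto[p_W]$.

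For $e\in U^*$, define $M_e\colon E_{-1}\to R_{d-1}^*$ by $M_e(\sigma)(f)=e(f\sigma)$, and put $\Theta(e)=\det M_e$. In monomial bases, $M_e$ is a $d\times d$ matrix made of $r$ Hankel blocks of sizes $d\times a_i$. The next statement is a block version of the classical fact that the inverse of a Hankel matrix is a Bezoutian.

\begin{proposition}\label{prop:polar}
The map $\rho$ is the composition of a birational map $\Gr(r+1,V)\dashrightarrow\p(U^*)$ with the polar map $\p(U^*)\dashrightarrow\p(U)$ of~$\Theta$.
\end{proposition}

\begin{proof}
Let $W$ generate~$\EE$, and let $e\colon U\to H^1(\OO(-2))\cong\C$ be the connecting map of~\eqref{eq:sequence} twisted by $\OO(d-2)$. The twists by $\OO(-1)$ and $\OO$ give isomorphisms
\begin{equation}\label{eq:isos}
E_{-1}\cong R_{d-1}^*,\qquad V/W\cong R_{d-2}^* .
\end{equation}
By naturality, both are induced by $(\sigma,f)\mapsto e(f\sigma)$. Hence $\Theta(e)\ne0$, and $e$ determines~$W$. As the dimensions agree, $W\mapsto[e]$ is birational.

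Let $\sigma_k$ and $f_k$ be dual bases of $E_{-1}$ and $R_{d-1}$. The differential of $\log\Theta$ at~$e$ is $\xi\mapsto\tr(M_e^{-1}M_\xi)=\xi(\sum f_k\sigma_k)$. Consider
\[
\mathcal B(s,t)=\frac{\sum_jw_j(s)g_j(t)}{t-s}\in E_{-1}\otimes R_{d-1},
\]
and let $\Psi$ be the endomorphism of $R_{d-1}$ obtained by applying $e$ to $f(s)\mathcal B(s,t)$ in the variable~$s$. For $f\in R_{d-2}$ we have $t\Psi(f)-\Psi(tf)=\sum_je(fw_j)g_j=0$. So $\Psi(t^k)=t^k\Psi(1)$ for $k\le d-1$, and $\Psi(1)$ is constant for degree reasons. Therefore the nonzero tensor $\mathcal B$ is a multiple of $\sum\sigma_k\otimes f_k$. Setting $s=t$ shows that $p_W$ is a nonzero multiple of $\sum f_k\sigma_k$.
\end{proof}

\begin{definition}
A triple $P=(P_-,P_0,P_+)$ of linear maps $A\to B$ is \emph{non-degenerate} if the map
\[
\HH\colon\Hom(B,A)\longrightarrow\Hom(A,B),\qquad \HH(Y)=P_-YP_+-2P_0YP_0+P_+YP_-
\]
is injective. The \emph{triple of} $W\in\Gr(r+1,V)$ consists of the multiplications by $1,t,t^2$ from $A=E_{-2}$ to $B=V/W$. These spaces have dimensions $d-r$ and $d-1$.
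\end{definition}

The bilinear form $\tr(Y'\HH(Y))$ is symmetric. In the following criterion $W$ need not generate~$\EE$, which will allow us to use very special subspaces.

\begin{proposition}\label{prop:criterion}
We have $N(\ba)>0$ if and only if the triple of some $W\in\Gr(r+1,V)$ is non-degenerate.
\end{proposition}

\begin{proof}
Non-degeneracy is an open condition, so we may take $W$ general, with associated functional~$e$. By Proposition~\ref{prop:polar}, $\rho$ is dominant exactly when the Hessian of $\log\Theta$ at~$e$ is nonsingular. This Hessian is the restriction of the form $-\tr(XX')$ to
\[
\mathcal L=\{M_e^{-1}M_\xi:\xi\in U^*\}\subseteq\End(E_{-1}).
\]
It is nonsingular if and only if the restriction to $\mathcal L^\perp$ is. Identify $\End(E_{-1})$ with $E_{-1}\otimes R_{d-1}$ by~\eqref{eq:isos}. The trace form pairs $\sigma\otimes f$ and $\sigma'\otimes f'$ to $e(f\sigma')e(f'\sigma)$, and $\mathcal L^\perp$ is the kernel of the multiplication map onto~$U$. This kernel is the isomorphic image of $E_{-2}\otimes R_{d-2}=\Hom(B,A)$ under $\sigma\otimes f\mapsto\sigma\otimes tf-t\sigma\otimes f$. The form $-\tr(XX')$ pulls back to
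\[
e(t^2f\sigma')e(f'\sigma)-2e(tf\sigma')e(tf'\sigma)+e(f\sigma')e(t^2f'\sigma),
\]
which is $\tr(Y'\HH(Y))$ for $Y=\sigma\otimes f$ and $Y'=\sigma'\otimes f'$.
\end{proof}

We say that $\ba$ \emph{specializes} to a type $\ba'$ with the same $r$ and~$d$ if $a_1+\dots+a_h\ge a'_1+\dots+a'_h$ for all~$h$. In this case there is a family of bundles with general member of type~$\ba$ and special member of type~$\ba'$. The spaces $E_{-2}$ and $E_0$ form vector bundles over the base, so by openness, as also observed in~\cite{DDP},
\begin{equation}\label{eq:specialize}
N(\ba')>0\ \Longrightarrow\ N(\ba)>0 .
\end{equation}

\section{Existence of solutions for general scrolls}\label{sec:general}

In low degree the triple of a general projection is a general triple of matrices, so we treat these first. The set $\Phi$ is familiar from the Kronecker quiver with three arrows~\cite{Kac} and from the semistability of Steiner bundles~\cite{Brambilla,Huizenga}. The proof below combines the reflection functor of~\cite{BGP} with a dimension count in the style of Schofield~\cite{Schofield}.

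\begin{proposition}\label{prop:kronecker}
Let $\alpha=\dim A$ and $\beta=\dim B$ satisfy $0<\alpha\le\beta$. A general triple of maps $A\to B$ is non-degenerate if and only if $\beta/\alpha\in\Phi$.
\end{proposition}

\begin{proof}
After an invertible linear change of the three maps, we can write $\HH(Y)=\sum_{i=1}^3P_iYP_i$. Transposing the $P_i$ preserves non-degeneracy. If $\beta>3\alpha$, some $Y\neq0$ kills the images of all the~$P_i$, and the triple is degenerate.

Suppose $\beta\le3\alpha$. The map $A^3\to B$ is onto, and its kernel $A'$ is a general subspace of dimension $3\alpha-\beta$. The three projections $P_i'\colon A'\to A$ form a general triple. Consider the space of all $(Y_1,Y_2,Y_3)\in\End(A)^3$ that kill $A'$ when viewed as a map $A^3\to A$, and have image in~$A'$ when viewed as a map $A\to A^3$. Setting $Y_i=YP_i$ identifies it with the kernel of $\HH$ for~$P$. Setting $Y_i=P_i'Y'$ identifies it with the kernel of $\HH$ for~$P'$. We may therefore replace $(\alpha,\beta)$ by $(3\alpha-\beta,\alpha)$, and thus $x=\beta/\alpha$ by $1/(3-x)$.

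For $x=3$ we get $A'=0$, so the triple is non-degenerate. For $\varphi^2<x<3$ the iterates of~$x$ increase until they are at least~$3$. They reach $3$ exactly when $x$ is one of $8/3,21/8,\dots$. This settles the range $x>\varphi^2$.

The condition $x<\varphi^2$ reads $\alpha^2-3\alpha\beta+\beta^2<0$. It is preserved by transposition and by our replacement, which lowers $\alpha+\beta$ when $x>3/2$. So it remains to prove non-degeneracy when $0\le\beta-\alpha\le\alpha/2$.

Assume the contrary. Near a general triple the kernels of $\HH$ form a vector bundle of positive rank. Let $Y$ be a nowhere zero local section. Differentiating $\tr(Y\HH(Y))=0$ in an arbitrary direction $\dot P$ gives $\sum_i\tr(\dot P_iYP_iY)=0$. Hence
\begin{equation}\label{eq:persistence}
\HH(Y)=0,\qquad YP_iY=0\quad(i=1,2,3).
\end{equation}
We show that the pairs $(P,Y)$ with $Y\ne0$ satisfying~\eqref{eq:persistence} have dimension less than $3\alpha\beta$, a contradiction.

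Let $Y$ have rank $u\ge1$, image $A_1$ and kernel~$B_1$. The equations $YP_iY=0$ say that $P_iA_1\subseteq B_1$. Identifying $B/B_1$ with $A_1$ via~$Y$, the diagonal blocks of the $P_i$ give maps $A/A_1\to A_1^3\to B_1$. The equation $\HH(Y)=0$ says that their composition is zero. If the first map has rank~$v$, so that $u+v\le\alpha$, the pairs have dimension
\[
u(\alpha+\beta-u)+3(\alpha-u)(\beta-u)+v(\alpha+2u-v)+(3u-v)(\beta-u).
\]
Subtracting $3\alpha\beta$ leaves
\[
-u\alpha+(u-v)(\beta-\alpha)-u^2+3uv-v^2 .
\]
If $v\ge u$, this is at most $-u^2-(u-v)^2<0$. If $v<u$, it is at most $-\frac12(u+v)^2+uv-(u-v)^2<0$.
\end{proof}

In high degree we use subspaces described by graphs. View the monomials of a summand $R_a$ of~$V$ as the vertices $[0],\dots,[a]$ of a path, and label the monomial $t^{x-1}\in R_{a-2}$ by the interior vertex~$[x]$. Then $P_-,P_0,P_+$ send $[x]$ to $[x-1],[x],[x+1]$. Putting a whole summand $R_1$ in~$W$ deletes it. Putting $q$ suitable differences of end vertices in~$W$ glues $q$ paths, head to tail, into a cycle $\Z/n$. We call these paths the \emph{arcs} of the cycle. We write $\Gamma$ for the set of junctions, and also for its preimage in~$\Z$.

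For such a~$W$, the vertices form a basis of~$B$, and those that are neither ends nor junctions form a basis of~$A$. Write $Y\in\Hom(B,A)$ as a matrix $Y(x,y)$, extended by zero to the rows $x$ that do not index a basis vector of~$A$. Then $\HH$ becomes the second difference along diagonals:
\begin{equation}\label{eq:laplace}
(\Delta Y)(x,y)=Y(x+1,y+1)-2Y(x,y)+Y(x-1,y-1),\qquad [y]\in A .
\end{equation}
It acts separately on the blocks given by pairs of components of the graph. The next lemma is a periodic relative of the Schoenberg--Whitney theorem on spline interpolation~\cite{SW}.

\begin{lemma}\label{lem:spline}
Let $n$ and $q$ be coprime positive integers with $n\ge2q$. Let $\Gamma=\{\lfloor in/q\rfloor:i\in\Z\}$ and $\delta\in\Z$. Suppose that $f\colon\Z\to\C$ has period~$n$, vanishes on~$\Gamma$, and has zero second difference outside $\Gamma+\delta$. Then $f=0$.
\end{lemma}

\begin{proof}
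Put $\theta=n/q$, $\gamma_i=\lfloor i\theta\rfloor$ and $\kappa_i=\gamma_i+\delta$. Write $\delta=h\theta+\eta$ with $h\in\Z$ and $0\le\eta<\theta$. Then
\[
u_i:=\kappa_i-\gamma_{i+h}\in\{\lfloor\eta\rfloor,\lceil\eta\rceil\},\qquad
v_i:=\gamma_{i+h+1}-\kappa_i\in\{\lfloor\theta-\eta\rfloor,\lceil\theta-\eta\rceil\}.
\]
On $[\kappa_i,\kappa_{i+1}]$ the function $f$ is affine and vanishes at $\gamma_{i+h+1}$. Hence
\[
u_{i+1}f(\kappa_i)+v_if(\kappa_{i+1})=0\qquad(i\in\Z/q).
\]
It suffices to show that the determinant $\prod u_i-(-1)^q\prod v_i$ of this system is nonzero.

A family of $q$ non-negative integers differing by at most one is determined, up to order, by its sum. Its product is zero when the sum is less than~$q$, and is positive and strictly increasing from then on. Since $\sum u_i+\sum v_i=n\ge2q$, one of our two products is positive. This is enough if $q$ is odd. If $q$ is even, then $n$ is odd, so the sums differ, and hence so do the products.
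\end{proof}

\begin{theorem}\label{thm:general}
Let $\ba$ be balanced and $d>r$. Then $N(\ba)>0$ if and only if \eqref{eq:golden} holds.
\end{theorem}

\begin{proof}
If $d\le2r$, every $a_i$ is $1$ or~$2$, and multiplication by $1,t,t^2$ embeds $A^3$ in~$V$. Composing with a general surjection $V\to\C^{d-1}$ gives a general triple, and Propositions~\ref{prop:criterion} and~\ref{prop:kronecker} apply.

If $d>2r$, then \eqref{eq:golden} holds, and we must show $N(\ba)>0$. The case $r=1$ is~\cite{Goldberg}. For $r\ge2$ write $(d-1,r-1)=g\cdot(n,q)$ with $n,q$ coprime, so that $n\ge2q$. Take $g$ copies of the cycle $\Z/n$ with the junctions of Lemma~\ref{lem:spline}. Let $\ba'$ consist of one entry~$1$ and the lengths of all $r-1$ arcs. The summand $R_1$ and the gluing relations span a space $W$ of dimension $r+1$. By~\eqref{eq:laplace}, every diagonal of every block of an element of $\ker\HH$ satisfies the hypotheses of Lemma~\ref{lem:spline}. So $N(\ba')>0$, and we conclude by~\eqref{eq:specialize}.
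\end{proof}

\begin{remark}
For balanced $\ba$, the form $\Theta$ is, up to sign and renaming of variables, the determinant of the generic $r$-leap catalecticant $(x_{ri+j})_{0\le i,j<d}$. To see this, group the columns by $j \bmod r$. A conjecture of Mostafazadehfard and Simis \cite[Section~3.2]{MS} predicts, among other things, that its Hessian determinant is never identically zero. For $d>r$, this prediction is correct exactly when \eqref{eq:golden} holds.
\end{remark}

\section{Existence of solutions for special scrolls and threefolds}\label{sec:special}

\begin{lemma}\label{lem:necessary}
If $N(\ba)>0$, then \eqref{eq:slope} holds.
\end{lemma}

\begin{proof}
Take a non-degenerate triple. Let $A_1\subseteq A$ be the summand $R_{a_r-2}$ and let $B_1\subseteq B$ be the image of~$R_{a_r}$. Then $\HH$ embeds $\Hom(B/B_1,A_1)$ in $\Hom(A/A_1,B_1)$. Comparing dimensions gives $(d-1)(a_r-1)\le(d-r)\dim B_1\le(d-r)(a_r+1)$, which yields~\eqref{eq:slope}.
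\end{proof}

For the converse we attach long paths to a cycle. Fix $m\ge2$ and $\nu\ge0$. Consider a cycle whose arcs have lengths between $2$ and~$m$, such that any two consecutive arcs have total length $m+1+\nu$. A single arc counts as consecutive to itself. Let $b_\gamma$ be the length of the arc ending at the junction~$\gamma$, and put $J_\gamma=\{b_\gamma-\nu,\dots,b_\gamma-1\}$. Give the cycle the index~$0$, and add disjoint paths of length~$m$ with indices $j\ge1$. We write $Y_{ij}\colon B_j\to A_i$ for the blocks of~$Y$.

\begin{lemma}\label{lem:blocks}
Let $i,j\ge1$. The operator $\Delta$ is bijective on the block $(i,j)$ and injective on the block $(i,0)$. Its kernel on the block $(0,j)$ has the basis
\[
Y_{j,\gamma,y}\colon[u]_j\longmapsto(u-y)\,[\gamma+u-y]_0\qquad(\gamma\in\Gamma,\ y\in J_\gamma).
\]
\end{lemma}

\begin{proof}
Consider one diagonal of an element of the kernel. In the block $(i,j)$ it is an affine function of the column index $0,\dots,m$. It has two zeros, since only $m-1$ rows can be nonzero. So it vanishes, and bijectivity follows by counting dimensions.

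In the block $(i,0)$ it is a function of the row index supported in $[1,m-1]$. If it is nonzero, its second difference is nonzero at three or more points of $[0,m]$. These lie in a translate of~$\Gamma$, which is impossible.

In the block $(0,j)$ it is an affine function on $[0,m]$ required to vanish on a translate of~$\Gamma$. This translate meets $[0,m]$, so there is a nonzero solution exactly when it does so in a single point~$y$. If $y$ corresponds to~$\gamma$, this means $y\in J_\gamma$.
\end{proof}

\begin{theorem}\label{thm:special}
Suppose that $r\le4$ or $a_{\lfloor r/2\rfloor+1}\ge21r^2$. Then $N(\ba)>0$ if and only if \eqref{eq:slope} holds.
\end{theorem}

If $r=2k$, then \eqref{eq:slope} gives $(2k-1)a_r\le2d\le2(k+1)a_{k+1}+2(k-1)a_r$, so that $a_r\le(r+2)a_{k+1}$. Thus Lemma~\ref{lem:necessary} and Theorem~\ref{thm:special} cover all but finitely many types in each even dimension.

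\begin{proof}
Assume \eqref{eq:slope}. We may suppose $r\ge4$ by~\cite{DDP}, and $d>r$ because otherwise $A=0$.

\smallskip\noindent\emph{Step 1: choice of a special type.}
Put $k=\lfloor r/2\rfloor$ and $q=r+1-2k\in\{1,2\}$. Write $2d-2=(r-1)(m+1)+s$ with $0\le s\le r-2$. Then $m\ge a_r\ge2$, and $\nu=s/q$ is an integer. Let $n=d-k-(k-1)m$.

If $q=1$, then $2n=m+1+\nu$, and we take a cycle with one arc of length $c=n$. If $q=2$, then $n=m+1+\nu$. We choose $c\in\{8r^2,8r^2+1\}$ with $n\nmid c^2$, and take two arcs of lengths $c$ and $n-c$. In both cases Lemma~\ref{lem:blocks} applies. With $L=2r^2$, for $r>4$ we have
\begin{equation}\label{eq:sizes}
c\ge4L,\qquad\text{and}\qquad n-2c\ge2L\quad\text{if }q=2 .
\end{equation}
Let $\ba'$ consist of $k$ entries~$1$, the lengths of the arcs, and $k-1$ entries~$m$. Then $\ba$ specializes to~$\ba'$, since $1\le a_i\le m$ for all~$i$, and $a_{k+1}\ge c$ if $q=2$. So it suffices to find a non-degenerate triple for~$\ba'$.

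The operator $\Delta$ is bijective on the block $(0,0)$. Indeed, a diagonal of an element of its kernel vanishes on~$\Gamma$ and is affine on the arcs of some $\Gamma+\delta$. If $q=1$, it is zero. If $q=2$, its two slopes satisfy a homogeneous linear system whose matrix lists the overlaps between the arcs of $\Gamma$ and those of $\Gamma+\delta$. If the two short arcs share $h$ edges, the determinant is $hn-c^2\ne0$.

\smallskip\noindent\emph{Step 2: choice of $W$.}
For $1\le j<k$ and $\gamma\in\Gamma$, choose distinct numbers $\ell_{j,\gamma}\in\{2r,4r,\dots,2r(r-1)\}$ if $r>4$. If $r=4$ there is only one pair $(j,\gamma)$, and we take $\ell_{j,\gamma}=1$. Put
\[
w_{j,\gamma}=[b_\gamma-\nu-\ell_{j,\gamma}]_j+[b_\gamma-1+\ell_{j,\gamma}]_j .
\]
Both indices lie in $[0,m]$, and we write $u\in w_{j,\gamma}$ if $u$ is one of them. Let $W$ be spanned by the $k$ summands~$R_1$ and by $q$ relations: the last vertex of the arc ending at~$\gamma$ is set equal to the first vertex of the next arc plus $\sum_jw_{j,\gamma}$. Then $\dim W=r+1$.

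Compared with the triple of the graph, only $P_+$ has changed. It has acquired the summands $K_j\colon A_0\to B_j$, where $K_j$ sends $[\gamma-1]_0$ to $w_{j,\gamma}$ and kills the other vertices. For $i,j\ge1$, the blocks of $\HH(Y)=0$ read
\begin{align*}
\Delta Y_{0j}&=0, & \Delta Y_{00}+\textstyle\sum_jP_-Y_{0j}K_j&=0,\\
\Delta Y_{ij}+K_iY_{0j}P_-&=0, & \Delta Y_{i0}+K_iY_{00}P_-+\textstyle\sum_jP_-Y_{ij}K_j&=0 .
\end{align*}
If all the $Y_{0j}$ vanish, then $Y=0$. Solve for $Y_{00}$ and $Y_{ij}$, and take the trace of the last equation against each $Y_{i,\gamma',y'}$. By symmetry of~$\Delta$, this removes $\Delta Y_{i0}$. We get a square linear system for the coordinates of the $Y_{0j}$ in the basis of Lemma~\ref{lem:blocks}. Its matrix is $-(T_1+T_2)$, where the entries at $Z'=Y_{i,\gamma',y'}$ and $Z=Y_{j,\gamma,y}$ are
\[
T_1=\tr\bigl((K_jZ'P_-)\,\Delta^{-1}(K_iZP_-)\bigr),\qquad
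T_2=\tr\bigl((P_-Z'K_i)\,\Delta^{-1}(P_-ZK_j)\bigr).
\]
We must show that $T_1+T_2$ is invertible, and may assume $\nu\ge1$. Call an entry \emph{central} if $i=j$, $\gamma=\gamma'$ and $y+y'=2b_\gamma-\nu-1$. Each row and each column has exactly one central entry.

\smallskip\noindent\emph{Step 3: the matrix $T_1$.}
We have $K_iZP_-=-w_{i,\gamma}\otimes[y]_j^*$. Hence $T_1$ is the sum of $G_{u,y}(y',u')$ over $u\in w_{i,\gamma}$ and $u'\in w_{j,\gamma'}$, where $G_{u,y}=\Delta^{-1}([u]\otimes[y]^*)$. The matrix $G_{u,y}$ is supported on the diagonal through $(u,y)$. Its entry in row~$x$ on that diagonal is $\max(x-u,0)$ if $u<y$, and $\max(u-x,0)$ if $u>y$.

A nonzero term thus requires $(u-y)+(u'-y')=0$. Since $\ell_{i,\gamma}\le|u-y|<\ell_{i,\gamma}+r$, and likewise for~$u'$, this forces $(i,\gamma)=(j,\gamma')$ and $u\ne u'$. So only the central entries of $T_1$ are nonzero, and they equal $2\ell_{j,\gamma}+\nu-1$.

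\smallskip\noindent\emph{Step 4: the matrix $T_2$.}
We have
\[
P_-ZK_j=\sum_{\gamma_1\in\Gamma}\ \sum_{u\in w_{j,\gamma_1}}(u-y)\,[\gamma+u-y-1]_0\otimes[\gamma_1-1]_0^* .
\]
The term $(\gamma_1,u)$ lies on the diagonal $\delta=\gamma-\gamma_1+u-y$. Define $\gamma_1',u',\delta'$ in the same way for $P_-Z'K_i$. A pair of terms contributes to $T_2$ only if $\delta+\delta'\equiv0\pmod n$, and it then contributes
\[
(u-y)(u'-y')\,f(\gamma_1'-1).
\]
Here $f\colon\Z/n\to\C$ vanishes on~$\Gamma$, and its second difference outside $\Gamma+\delta$ is the indicator function of $\gamma_1+\delta-1$. In other words, $f$ has a constant slope $\sigma$ on each arc of $\Gamma+\delta$, except that $1$ is added on the edge ending at $\gamma_1+\delta$.

Suppose $r=4$. Then $c\sigma+1=0$ and $\delta\not\equiv0$, so $f(\gamma_1'-1)=1/c$. If $\nu=1$, then $u-y=\pm1$, and $T_1+T_2$ equals $2$ for $c=2$ and $2-2/c$ for $c>2$. If $\nu=2$, then $c\ge3$, and $u-y$ ranges over $\{-1,2\}$ or $\{-2,1\}$, according to~$y$. For $c=3$, $c=4$ and $c\ge5$, the matrix $T_1+T_2$ is respectively
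\[
\begin{pmatrix}0&8/3\\8/3&0\end{pmatrix},\qquad
\begin{pmatrix}1&7/4\\7/4&1\end{pmatrix},\qquad
\begin{pmatrix}0&3-5/c\\3-5/c&0\end{pmatrix}.
\]
All of these are invertible.

Suppose now $r>4$. Since $q\le2$ and $\gamma-b_\gamma$ is the junction preceding~$\gamma$, we have $\delta\equiv\gamma_1-\gamma+\varepsilon\pmod n$, where
\[
\varepsilon=(u-b_{\gamma_1})-(y-b_\gamma),\qquad \ell_{j,\gamma_1}\le|\varepsilon|<\ell_{j,\gamma_1}+r<L .
\]
When $q=2$, the numbers $\pm c$ and $\pm2c$ have distance at least $2L$ from $n\Z$, by~\eqref{eq:sizes}. So in both cases $\delta+\delta'\equiv0$ forces $\varepsilon+\varepsilon'=0$ and $\gamma_1+\gamma_1'\equiv\gamma+\gamma'$. The first equation gives $(j,\gamma_1)=(i,\gamma_1')$ and $u\ne u'$. The second then gives $\gamma=\gamma'=\gamma_1$. Thus only central entries of $T_2$ can be nonzero, and each is a sum of two contributions with $0<|\delta|<L$.

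The slopes of $f$ add up to zero along each arc of~$\Gamma$. Apply this to the arc whose translate by~$\delta$ carries the slope $\sigma$ of largest absolute value. We get $(c-|\delta|)|\sigma|\le|\delta||\sigma|+1$, so $|\sigma|\le1/(2L)$. As $\delta\ne0$, the edge ending at $\gamma$ is not the exceptional one, and so $|f(\gamma-1)|\le1/(2L)$. Writing $\ell=\ell_{j,\gamma}$, a central entry of $T_2$ has absolute value at most $(\ell+r)^2/L<\ell+r<2\ell$. It cannot cancel the corresponding entry of~$T_1$, so $T_1+T_2$ is invertible.
\end{proof}

Rational normal scrolls also control scrolls over curves of any genus, through a rescaling at a general point.

\begin{proposition}\label{prop:curves}
Let $X\subseteq\p^n$ be a smooth non-degenerate $\p^{r-1}$-bundle over a curve, with linear fibers and $r\ge2$. The orders of vanishing of linear forms along a general fiber determine a type~$\ba$ with $\sum(a_i+1)=n+1$. If $N(\ba)>0$, then $X$ has maximal variation.
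\end{proposition}

\begin{proof}
Choose a local coordinate $t$ centered at a general point of the curve, and a local trivialization. The linear forms on $\p^n$ become a space $V_X$ of holomorphic functions of~$t$ with values in~$\C^r$. Let $V_k\subseteq\C^r$ consist of the coefficients of $t^k$ in the elements of $V_X$ that vanish to order at least~$k$. Since $X$ is embedded, $V_0=V_1=\C^r$.

Because the point is general, an element $vt^{k+1}+\cdots$ of $V_X$ belongs to a holomorphic family $v(\tau)(t-\tau)^{k+1}+\cdots$ of elements of~$V_X$. Differentiating in~$\tau$ shows that $V_{k+1}\subseteq V_k$. Hence, in a suitable basis of~$\C^r$, we have $\bigoplus t^kV_k=\bigoplus R_{a_i}$ with all $a_i\ge1$.

Choose a basis $\sigma_0,\dots,\sigma_n$ of $V_X$ whose leading terms, of degrees $k_0,\dots,k_n$, form a basis of $\bigoplus R_{a_i}$. The functions $\epsilon^{-k_j}\sigma_j(\epsilon t)$ depend holomorphically on~$\epsilon$. They describe $X$ in a rescaled coordinate for $\epsilon\ne0$, and the scroll of type~$\ba$ for $\epsilon=0$. For each~$\epsilon$, the Jacobian of a projection $W\subseteq\C^{n+1}$ is $\pm x\cdot p_W(t)$, as in Section~\ref{sec:translation}. Truncating $p_W$ in degree $2d$ gives a holomorphic family of rational maps from $\Gr(r+1,\C^{n+1})$ to a fixed projective space. If $N(\ba)>0$, the map for $\epsilon=0$ is an immersion somewhere. The same then holds for small $\epsilon\ne0$, where the map factors through the projection-ramification map of~$X$.
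\end{proof}

\begin{theorem}\label{thm:threefolds}
Every smooth non-degenerate projective threefold has maximal variation.
\end{theorem}

\begin{proof}
The case $X=\p^3$ in its linear embedding is trivial. If the dual variety is a hypersurface, we apply \cite[Theorem~A]{DDP}. Otherwise $X$ is a linear $\p^2$-bundle over a curve \cite[Theorem~3.2]{Ein}. Since $N(\ba)>0$ for all types with $r=3$, Proposition~\ref{prop:curves} applies.
\end{proof}

\section{Computing the number of projections}\label{sec:formula}

Put $d_i=d+a_i-2$, so that $U=\bigoplus R_{d_i}$, and write $\chi$ for the topological Euler characteristic. We use a theorem of Dimca and Papadima \cite[Theorem~1]{DP}: the polar map of a non-constant form $F$ on $\p^n$ has degree $(-1)^n\chi(\{F\ne0\}\setminus\Pi)$, where $\Pi$ is a general hyperplane.

\begin{proposition}\label{prop:euler}
For a general $p=(p_1,\dots,p_r)\in U$,
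\[
N(\ba)=(-1)^{(r+1)(d-1)+1}\sum_{k=0}^d(-1)^k\chi\bigl\{T\in\Gr(k,R_{d-1}):p_i\in T\cdot R_{a_i-1}\text{ for all }i\bigr\}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:polar} and~\cite{DP}, the number $(-1)^{(r+1)(d-1)}N(\ba)$ is the Euler characteristic of $\{e\in U^*:e(p)=1,\ \Theta(e)\ne0\}$. Let $K_e=\{f\in R_{d-1}:e(fE_{-1})=0\}$. The sum $\sum_k(-1)^k\chi(\Gr(k,K_e))$ equals $1$ if $\Theta(e)\neq0$, and $0$ otherwise. So our Euler characteristic is
\[
\sum_k(-1)^k\chi\bigl\{(T,e):\dim T=k,\ e(T\cdot E_{-1})=0,\ e(p)=1\bigr\}.
\]
For fixed~$T$, the functionals $e$ form an affine space if $p\notin T\cdot E_{-1}$, and the empty set otherwise. Since $\sum_k(-1)^k\chi(\Gr(k,R_{d-1}))=0$, passing to the complementary condition on $T$ changes the sign.
\end{proof}

The sets in Proposition~\ref{prop:euler} are not projective, because the dimension of $T\cdot R_{a_i-1}$ jumps. We replace them by a signed sum of smooth projective varieties. Identify $R_j$ with the forms of degree~$j$ in $R=\C[s,t]$.

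\begin{definition}
Let $\mathscr Z$ be the projective scheme of all collections of subspaces $I_j'\subseteq I_j\subseteq R_j$, for $d-1\le j\le d_r$ and of arbitrary dimensions, such that
\[
I'_{d-1}=I_{d-1},\qquad R_1\cdot I_{j-1}\subseteq I_j'\quad(d\le j\le d_r).
\]
Setting $I'_j=I_j=0$ for $j<d-1$ and $I'_j=I_j=R_j$ for $j>d_r$, we get homogeneous ideals $I'\subseteq I$ with $R_1I\subseteq I'$.
\end{definition}

Graded Hilbert schemes in two variables are known to be smooth \cite{Iarrobino,MacSmith}, and ungraded nested schemes of this kind appear in~\cite{NY}. We give a direct proof of what we need.

\begin{lemma}\label{lem:smooth}
The scheme $\mathscr Z$ is smooth. With $Q=R/I'$, its tangent space at $(I',I)$ is $\Hom_R(I,Q)_0/\End(I/I')_0$. Moreover $\Ext^h_R(I,Q)_0=0$ for $h>0$.
\end{lemma}

\begin{proof}
The ideal $I$ has projective dimension one. The module $\Ext^1(I,Q)=\Ext^2(R/I,Q)$ is a quotient of $\Ext^2(R/I,R)$, which by duality lives in degrees at most~$-2$. This proves the last assertion. The groups $\Ext^h_R(I,Q)_0$ are the cohomology of the Koszul complex
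\begin{equation}\label{eq:koszul}
\mathcal K^h=\bigoplus_j\Hom\bigl(I_j\otimes\textstyle\bigwedge^hR_1,\,Q_{j+h}\bigr),\qquad h=0,1,2 .
\end{equation}

Take a point of $\mathscr Z$ over a local Artin algebra, and a small extension of that algebra. Lift the flags $I'_j\subseteq I_j$ arbitrarily. The failure of the inclusions $R_1I_j\subseteq I'_{j+1}$ is an element $\omega\in\mathcal K^1$. Computing the class of $stf$ in two ways, for $f$ in the lift of~$I_j$, gives
\[
s\,\omega(f\otimes t)+\omega(tf\otimes s)=t\,\omega(f\otimes s)+\omega(sf\otimes t).
\]
So $\omega$ is a cocycle. The lifts form a torsor under the tangent space of the product of flag varieties, which is $\mathcal K^0/\End(I/I')_0$. Changing the lift by $g\in\mathcal K^0$ adds to $\omega$ the coboundary $f\otimes x\mapsto xg(f)-g(xf)$. Since $H^1(\mathcal K^\bullet)=0$, some lift has $\omega=0$, which proves smoothness. The same computation over the dual numbers gives the tangent space.
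\end{proof}

Let $\C^*$ act on $R$ by scaling~$t$. The fixed points in $\mathscr Z$ are the pairs of monomial ideals, which we record by their exponents of~$t$.

\begin{definition}
A \emph{nest} is a collection of sets $S_j\subseteq X_j\subseteq\{0,\dots,j\}$, for $d-1\le j\le d_r$, such that
\[
S_{d-1}=\emptyset,\qquad X_{j-1}\cup(X_{j-1}+1)\subseteq X_j\setminus S_j\quad(d\le j\le d_r).
\]
Let $C_j=\{0,\dots,j\}\setminus(X_j\setminus S_j)$ for $j\le d_r$, and $C_j=\emptyset$ for $j>d_r$. For a finite set $X\subseteq\Z$ write $X(\lambda)=\sum_{x\in X}\lambda^x$. The integers $n_w$ attached to the nest are defined by
\begin{multline*}
\sum_wn_w\lambda^w=\sum_{j=d-1}^{d_r}\Bigl(X_j(\lambda^{-1})\bigl(C_j(\lambda)-(1+\lambda^{-1})C_{j+1}(\lambda)+\lambda^{-1}C_{j+2}(\lambda)\bigr)\\[-6pt]
-S_j(\lambda)S_j(\lambda^{-1})\Bigr).
\end{multline*}
\end{definition}

Here $X_j$ lists the monomials in $I_j$, and $S_j$ those among them that are not in~$I_j'$. By Lemma~\ref{lem:smooth} and~\eqref{eq:koszul}, $n_w$ is the multiplicity of the weight $w$ in the tangent space. In particular $n_w\ge0$, and $n_0=0$ because the fixed points are isolated.

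\begin{theorem}\label{thm:formula}
For every type $\ba$,
\begin{multline}\label{eq:formula}
N(\ba)=(-1)^{(r+1)(d-1)+1}\sum_{\text{nests}}(-1)^{|X_{d-1}|+\sum_j|S_j|}\\
\cdot[z^0]\ \prod_{w\ne0}\Bigl(1+\frac1{wz}\Bigr)^{n_w}\ \prod_{i=1}^r\ \prod_{\substack{0\le v\le d_i\\ v\notin X_{d_i}}}\frac{vz}{1+vz},
\end{multline}
where $[z^0]$ is the constant term of the Laurent expansion at $z=0$.
\end{theorem}

\begin{proof}
Give each component of $\mathscr Z$ the sign $(-1)^{\dim I_{d-1}+\dim I/I'}$. Let $\mathscr Z_p\subseteq\mathscr Z$ be the locus where $p_i\in I_{d_i}$ for all~$i$. We compute its signed Euler characteristic in two ways.

First fix~$I$. The choices for $I'$ form a product of spaces, one for each $d\le j\le d_r$, namely the union of all the Grassmannians of $I_j/R_1I_{j-1}$. Their signed contribution vanishes unless $I_j=R_1I_{j-1}$ for all these~$j$. In that case $I$ is determined by $T=I_{d-1}$, we have $I_{d_i}=T\cdot R_{a_i-1}$, and the contribution is $(-1)^{\dim T}$. So the signed Euler characteristic of $\mathscr Z_p$ is the sum in Proposition~\ref{prop:euler}.

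On the other hand, $\mathscr Z_p$ is the zero locus of the section $p$ of the bundle $\mathscr Q$ with fibers $\bigoplus_iR_{d_i}/I_{d_i}$. This bundle is generated by~$U$. By Lemma~\ref{lem:smooth} and Bertini's theorem, $\mathscr Z_p$ is smooth of the expected codimension, or empty. Hence for each component $Z$ of~$\mathscr Z$,
\[
\chi(\mathscr Z_p\cap Z)=\int_Z\frac{c(T_Z)\,c_{\mathrm{top}}(\mathscr Q)}{c(\mathscr Q)} .
\]
The bundle $\mathscr Q$ is $\C^*$-equivariant. Its weights at a nest are the elements of $\{0,\dots,d_i\}\setminus X_{d_i}$, for $i=1,\dots,r$. By the Bott residue formula~\cite{EG}, each fixed point contributes the part of degree $\dim Z$ of the integrand, evaluated on the weights and divided by the product of the tangent weights. This is the constant term in~\eqref{eq:formula}.
\end{proof}

\begin{remark}
As a check, take $\ba=(2,2)$, so that $p_1,p_2$ are general quartics. In Proposition~\ref{prop:euler}, the term $k=4$ is a point. For $k=3$ we get the nets of cubics without base points, which form the complement of a twisted cubic in~$\p^3$. For $k=2$, the space $T\cdot R_1$ is a hyperplane containing $p_1$ and~$p_2$, and it determines~$T$. The hyperplanes that occur form the complement of a smooth cubic in~$\p^2$, cut out by the catalecticant. Smaller $k$ contribute nothing. So $N(2,2)=1-2+3=2$, in agreement with~\cite{DDP}.
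\end{remark}

\end{document}
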